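\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\KK}{\mathfrak{K}_{\A}}
\newcommand{\Ap}{\mathfrak{A}_p}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\locn}{\mathrm{ln}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Sing}{\operatorname{Sing}}
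\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\title{Universal C*-Algebras of Conformal Nets\\ as Multiplier Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the universal C*-algebra $C^*(\A)$ of every strongly additive conformal net $\A$ on $S^1$. For an arbitrary conformal net we construct a separable ideal $\KK\subset C^*(\A)$ whose nondegenerate representations are exactly the locally normal representations of $\A$. If $\A$ is strongly additive, then $C^*(\A)$ is the multiplier algebra of $\KK$, and each of its elements is a product of seven local operators. In particular, for a completely rational net with $n$ sectors, $C^*(\A)$ itself is a direct sum of $n$ type I$_\infty$ factors. We also show that $\pi(C^*(\A))=B(\H_\pi)$ for many sectors of infinite statistical dimension, including all those of the Virasoro nets. The multiplier description fails without strong additivity: the Virasoro nets with $c>28$ are counterexamples. For every conformal net, $C^*(\A)$ has trivial K-theory, and the algebras of complementary intervals commute in it.
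\end{abstract}

\section*{Introduction}

In the operator algebraic approach, a chiral conformal field theory is a conformal net $I\mapsto\A(I)$ of von Neumann algebras indexed by the intervals of the circle. The intervals do not form a directed set, so there is no inductive limit to serve as an algebra of global observables. The substitute, introduced in \cite{Fre90,FRS92}, is the universal C*-algebra $C^*(\A)$, generated by the local algebras subject only to their inclusions. Superselection sectors act on it as endomorphisms. It is hard to compute, because its definition involves all representations of the net and not only the locally normal ones.

The main known results on its structure are due to Carpi, Conti, Hillier and Weiner \cite{CCHW13}. They proved that $\pi(C^*(\A))$ is weakly closed if $\pi$ is locally normal and has finite statistical dimension. They assumed the split property, which Morinelli, Tanimoto and Weiner later showed to be automatic \cite{MTW18}. For a completely rational net with $n$ sectors they deduced that the locally normal quotient $C^*_\locn(\A)$ is isomorphic to $B(\H)^{\oplus n}$, and they let the fusion semiring act on the K-theory of its ideal of compact operators. These results were applied in \cite{CCH13,CH17,LT18} and, as far as we know, have not been extended.

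Several questions were left open in \cite{CCHW13}. For a sector of infinite statistical dimension it was shown only that $\pi(C^*(\A))$ contains the compact operators, under a finiteness assumption on the conformal Hamiltonian. The algebra $C^*(\A)$ and its K-theory were not determined for any net. It was not even known whether $\A(I)$ and $\A(I')$ commute in $C^*(\A)$.

We start by constructing, for every conformal net, a separable ideal $\KK$ of $C^*(\A)$ which carries exactly the locally normal representation theory (Theorem \ref{th:ideal}). Our main result (Theorem \ref{th:main}) is that
\[
C^*(\A)=C^*_\locn(\A)=M(\KK)
\]
for every strongly additive net, and that every element of this algebra is a product of seven local operators. No finiteness assumption is made. Besides the completely rational nets, this covers the $\mathrm{U}(1)$-current net, the Virasoro net with $c=1$, and the fixed point nets of strongly additive nets under compact groups \cite{BSM90,Xu05}. In the completely rational case we obtain $C^*(\A)\simeq B(\H)^{\oplus n}$.

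For a single representation less is needed. If $\pi$ is generated by the intervals avoiding one point, we give a necessary and sufficient condition for $\pi(C^*(\A))$ to be weakly closed (Corollary \ref{cor:closed}). This contains the theorem of \cite{CCHW13} on finite statistical dimension, and it applies to all sectors of all Virasoro nets (Corollary \ref{cor:vir}).

One would like the equality $C^*_\locn(\A)=M(\KK)$ to hold for every conformal net. We show that it does not: it fails for the Virasoro nets with $c>28$ (Theorem \ref{th:counter}). Three other statements do hold for every net. The algebras $\A(I)$ and $\A(I')$ commute in $C^*(\A)$ (Theorem \ref{th:locality}). The K-theory of $C^*(\A)$ vanishes (Theorem \ref{th:K}). Locally normal states have locally normal GNS representations (Corollary \ref{cor:z}), which answers a question of Longo and Tanimoto \cite[Sect.~2.3]{LT18}.

We end with the origin of some of the tools. Compact operators of intermediate type I factors were used to build separable algebras in \cite[App.~C]{KLM01} and \cite{LT18}. Factorization through scalar and diagonal matrices is modelled on Pisier's notion of length \cite{Pis99}. The tridiagonal decomposition of multipliers and the slowly varying partitions of unity are standard devices, see \cite{Ell74,Arv77}. The use of property (T) inside $B(\H)\otimes B(\H)$ goes back to S.~Wassermann \cite{Was91}. The counterexample uses the screening charges of Liouville theory as positive operators, as in \cite{Tes04}, and constructs them by the $L^2$ method for Gaussian multiplicative chaos \cite{Kah85}.

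\section{Preliminaries on conformal nets}\label{sec:prelim}

\subsection*{Conformal nets}

Our definitions are those of \cite[Sect.~1]{CCHW13}. The set of open, nonempty, nondense intervals of $S^1$ is $\I$, the interior of the complement of $I$ is $I'$, and $I\Subset J$ means $\bar I\subset J$. A conformal net $\A$ is nontrivial and covariant under a projective representation $U$ of the diffeomorphism group on the separable vacuum Hilbert space $\H$. The algebras $\A(I)$ are type III factors on which the vacuum state $\omega$ is faithful. Additivity and Haag duality hold, and $U(g)\in\A(I)$ if $g$ is supported in $I$.

For an open set $O\subset S^1$, let $\A(O)$ be the von Neumann algebra generated by the $\A(I)$ with $I\subset O$. The net is \emph{strongly additive} if $\A(I\setminus\{p\})=\A(I)$ for all $I\in\I$ and $p\in I$. We use two further facts, valid for every conformal net.
\begin{itemize}
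\item \emph{Split property} \cite{MTW18}. If $I\Subset J$, there is a type I$_\infty$ factor $F$ with $\A(I)\subset F\subset\A(J)$. We call $F$ a \emph{split factor}. Finite rank in $F$, and the ideal $\K(F)$ of compact operators, refer to an isomorphism $F\simeq B(\ell^2)$.
\item \emph{Energy inequality} \cite[Thm.~4.1]{FH05}. If $f\ge0$ is a smooth vector field supported in $I$, then the self-adjoint operator $T(f)$ which implements its flow is affiliated with $\A(I)$ and bounded below.
\end{itemize}

\subsection*{The universal C*-algebra}

The algebra $C^*(\A)$ is the universal unital C*-algebra with unital embeddings $\iota_I:\A(I)\to C^*(\A)$ compatible with inclusions of intervals. Elements of the $\iota_I(\A(I))$ are called \emph{local}, and $\Alg(\A)$ is the $*$-algebra they generate. We omit $\iota_I$ when the interval is clear. If $\bar I\cap\bar J=\emptyset$, then $I$ and $J$ lie in a common interval, so $\A(I)$ and $\A(J)$ commute in $C^*(\A)$.

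A representation $\pi$ is \emph{locally normal} if every $\pi\circ\iota_I$ is normal. We write $\pi_\locn$ for the direct sum of the locally normal GNS representations, and $C^*_\locn(\A)=\pi_\locn(C^*(\A))$. The conformal Hamiltonian in $\pi$ is $L_0^\pi$.

For $p\in S^1$ put $\Ap=\bigcup_{p\notin\bar I}\A(I)$. This union is directed, so $\Ap$ is a $*$-subalgebra of both $B(\H)$ and $C^*(\A)$.

\begin{lemma}\label{lem:gen}
Let $I,J\in\I$ cover $S^1$ and let $p\in J$. Every $a\in\Ap$ can be written in $C^*(\A)$ as $u^*yu$, with $u\in\A(J)$ unitary, $y\in\A(I)$ and $\|y\|=\|a\|$. Consequently $\A(I)$ and $\A(J)$ generate $\Alg(\A)$.
\end{lemma}

\begin{proof}
Let $a\in\A(I_0)$ with $p\notin\bar I_0$. In the line $S^1\setminus\{p\}$ the compact interval $S^1\setminus J$ is contained in $I$. Hence there are diffeomorphisms $g_1,g_2$, compactly supported in the two components of $J\setminus\{p\}$, with $g_1g_2I_0\subset I$. Take $u=U(g_1)U(g_2)$ and $y=uau^*$. The identity $a=u^*yu$ holds in $\Ap$, hence in $C^*(\A)$. For the last claim, note that every interval has an exterior point in $I$ or in $J$.
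\end{proof}

\subsection*{Matrices over local algebras}

Fix an interval $I_*$, to be specified in each proof. For each countable set $X$ choose isometries $s_x\in\A(I_*)$, $x\in X$, with $\sum_xs_xs_x^*=1$. If $X$ is a point, we take the isometry $1$. A \emph{matrix over} $\A(O)$ is a bounded operator $Z:\H\otimes\ell^2(Y)\to\H\otimes\ell^2(X)$ with entries in $\A(O)$. If $O\supset I_*$, we put
\[
[Z]=\sum_{x,y}s_xZ_{xy}s_y^*\in\A(O).
\]
The map $Z\mapsto[Z]$ is isometric and respects products and adjoints. For $I\supset I_*$ we write $[Z]_I=\iota_I([Z])$.

In a locally normal representation the row $(s_x)$ remains unitary and matrices can be represented entrywise. Therefore, if a product $Z_1\cdots Z_r$ of matrices over local algebras containing $\A(I_*)$ has size $1\times1$, it equals the product $[Z_1]\cdots[Z_r]$ of local elements in that representation.

\section{Normal vectors and the compact ideal}\label{sec:ideal}

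We first study how normality propagates in a representation which need not be locally normal. Let $\sigma$ be a unital representation on $\H_\sigma$ of one of the following algebras.
\begin{itemize}
\item[(C)] The algebra $C^*(\A)$. In this case we put $\A^\circ(I)=\A(I)$.
\item[(L)] The algebra $\Ap$. In this case we put $\A^\circ(I)=\bigcup_\Gamma\A(I\setminus\bar\Gamma)$, where $\Gamma$ runs over the intervals containing $p$.
\end{itemize}
Case (L) is needed only in the proof of Theorem \ref{th:main}.

\begin{definition}
A vector $\xi\in\H_\sigma$ is \emph{normal on} $I$ if $\sigma(x_\lambda)\xi\to0$ for every bounded net $x_\lambda\in\A^\circ(I)$ which tends strongly to $0$ on $\H$. We write $z_I$ for the projection onto these vectors. The \emph{singular set} $\Sing\xi$ is the closed set of points which lie in no interval on which $\xi$ is normal.
\end{definition}

The vectors normal on $I$ form a closed subspace, invariant under $\sigma(\A^\circ(I))$ and under its commutant. So $z_I$ is a central projection of $\sigma(\A^\circ(I))''$. The key point is the following argument of Reeh--Schlieder type.

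\begin{lemma}\label{lem:extend}
Let $I=(a,b)\subset I_1=(a,b_1)$ and $L\supset[b,b_1]$ be intervals in $\I$. In case {\rm(L)} assume $p\notin\bar L$. If $\eta$ is normal on $L$, then $z_I\eta$ is normal on $I_1$. The same holds for the left endpoint.
\end{lemma}

\begin{proof}
Shrinking $L$, we may assume that $a\notin\bar L$ and $I\cup L\in\I$. Choose $f\ge0$ supported in $L$ and positive on $[b,b_1]$. Its flow satisfies $g_tI\supset I$ for $t\ge0$ and $g_tI\supset I_1$ for large $t$. Put $T=T(f)$ and $U_t=e^{itT}$. Then $\sigma(U_t)z_I\sigma(U_t)^*=z_{g_tI}$.

The operators $R_n=\int_0^\infty ne^{-nt}U_t\,dt=n(n-iT)^{-1}$ form an approximate unit of $\{h(T):h\in C_0(\R)\}$. Hence $\sigma(R_n)$ converges strongly to the projection $e$ onto the essential subspace of this algebra. Since $R_n\to1$ strongly and $\eta$ is normal on $L$, we have $e\eta=\eta$.

For $x\in\A^\circ(I)$ the Cauchy--Schwarz inequality gives
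\[
R_n^*x^*xR_n\le\int_0^\infty ne^{-nt}\,U_t^*x^*xU_t\,dt .
\]
The right side lies in $\A^\circ(I)$, and it tends strongly to $0$ if $x$ does so boundedly. Thus $\sigma(R_n)$ preserves $z_I\H_\sigma$, and so $e$ commutes with $z_I$. It follows that $\zeta=z_I\eta$ lies in $e\H_\sigma$.

On $e\H_\sigma$ the group $\sigma(U_t)$ is strongly continuous, with spectrum contained in that of $T$. By the energy inequality, the function $t\mapsto(1-z_I)\sigma(U_t)\zeta$ extends analytically to a half-plane. It vanishes for $t\ge0$, because $z_{g_tI}\le z_I$ for these $t$. Hence it vanishes identically, and $\zeta$ is normal on $g_tI$ for every $t$.
\end{proof}

\begin{proposition}\label{prop:sing}
Let $\eta\in\H_\sigma$ and $I\in\I$.
\begin{itemize}
\item[$(1)$] If $\bar I\cap\Sing\eta=\emptyset$, then $\eta$ is normal on $I$, and $\Sing\sigma(x)\eta\subset\Sing\eta$ for all $x\in\A^\circ(I)$.
\item[$(2)$] If $\partial I\cap\Sing\eta=\emptyset$, and $p\notin\partial I$ in case {\rm(L)}, then $\Sing z_I\eta\subset\Sing\eta\setminus\bar I$.
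\end{itemize}
\end{proposition}

\begin{proof}
An element of $\sigma(\A^\circ(I))''$ commutes with the algebras of the intervals whose closure avoids $\bar I$. So it creates no singular points outside $\bar I$, and in both parts only the points of $\bar I$ have to be considered.

(1) Choose $I^+\Supset I$ whose closure avoids $\Sing\eta$, with $p\notin\partial I^+$ in case (L). Start from a small subinterval of $I^+$ on which $\eta$ is normal, containing $p$ in case (L) if $p\in I^+$. By compactness, finitely many applications of Lemma \ref{lem:extend} move its endpoints to those of $I^+$. So $\eta$ is normal on $I^+$, and so is $\sigma(x)\eta$.

(2) The vector $z_I\eta$ is normal on $I$, and by Lemma \ref{lem:extend} it is normal near both endpoints.
\end{proof}

Let $z$ be the projection onto the vectors which are normal on every interval.

\begin{corollary}\label{cor:z}
The projection $z$ commutes with $\sigma$. If $I\cup J=S^1$, and $p\notin\partial J$ in case {\rm(L)}, then $z=z_Jz_I$. In particular, if a state of $C^*(\A)$ is normal on every local algebra, its GNS representation is locally normal.
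\end{corollary}

\begin{proof}
By Proposition \ref{prop:sing} (1), the range of $z$ consists of the vectors with empty singular set, and it is invariant. For any $\xi$ we have $\Sing z_I\xi\subset S^1\setminus I\subset J$. By Proposition \ref{prop:sing} (2), $z_Jz_I\xi$ has empty singular set. Hence $z_Jz_I=zz_Jz_I=z$. The GNS vector of a state as in the statement is cyclic and lies in the range of $z$, so $z=1$.
\end{proof}

From now on we are in case (C).

\begin{corollary}\label{cor:cool}
Let $\A(I)\subset F\subset\A(J)$ be a split factor and $k\in\K(F)$. Then $\sigma(k)\eta$ is normal on $I$ for every $\eta$. If $\Sing\eta$ is disjoint from $\bar J\setminus I$, then $\Sing\sigma(k)\eta\subset\Sing\eta\setminus\bar J$.
\end{corollary}

\begin{proof}
If a bounded net $x_\lambda\in F$ tends strongly to $0$, then $\|x_\lambda k\|\to0$. This proves the first claim. Applied to $k^*$, it gives $\sigma(k)=\sigma(k)z_I$. Now apply Proposition \ref{prop:sing} (2) to $z_I$, and then Proposition \ref{prop:sing} (1) to $k\in\A(J)$.
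\end{proof}

\begin{definition}
The \emph{compact ideal} $\KK$ is the set of all $a\in C^*(\A)$ such that $\sigma(a)=z\sigma(a)$ in every representation $\sigma$.
\end{definition}

By Corollary \ref{cor:z} this is a closed two-sided ideal. Suppose that $I,J\in\I$ cover $S^1$. We may choose split factors $F_1\subset\A(I)$ and $F_2\subset\A(J)$ containing the algebras of two slightly smaller intervals which still cover $S^1$. We call $(F_1,F_2)$ a \emph{covering pair}. Corollary \ref{cor:cool} shows that
\begin{equation}\label{eq:pair}
\K(F_1)\K(F_2)\subset\KK .
\end{equation}

\begin{theorem}\label{th:ideal}
Let $\A$ be a conformal net on $S^1$. Then the following hold.
\begin{itemize}
\item[$(1)$] A representation of $C^*(\A)$ is locally normal if and only if it is nondegenerate on $\KK$. Restriction is therefore an isomorphism from the category of locally normal representations of $\A$ onto that of nondegenerate representations of $\KK$.
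\item[$(2)$] The representation $\pi_\locn$ is faithful on $\KK$, so that $\KK\subset C^*_\locn(\A)\subset M(\KK)$.
\item[$(3)$] An increasing sequence of positive contractions in $M(\KK)$ converges strictly to $1$ if it converges strongly to $1$ in every locally normal representation. A bounded $*$-strongly convergent sequence in a local algebra converges strictly.
\item[$(4)$] The ideal $\KK$ is separable. It is generated by the left side of \eqref{eq:pair}.
\end{itemize}
\end{theorem}

\begin{proof}
Let $e_n\in F_1$ and $f_n\in F_2$ be finite rank projections increasing to $1$.

(1) If $\sigma$ is nondegenerate on $\KK$, then $z=1$. Conversely, if $\sigma$ is locally normal, then $\sigma(e_nf_n)\to1$ strongly, and $e_nf_n\in\KK$.

(2) For $a\in\KK$ and any $\sigma$ we have $\|\sigma(a)\|=\|z\sigma(a)\|\le\|\pi_\locn(a)\|$. By (1), $\pi_\locn$ extends to a faithful representation of $M(\KK)$.

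(3) Let $h_n$ be such an increasing sequence and let $k\in\KK$. By (1), the functions $\varphi\mapsto\varphi(k^*(1-h_n)k)$ decrease pointwise to $0$ on the compact quasi-state space of $\KK$. Dini's theorem gives $\|k^*(1-h_n)k\|\to0$. In particular $\K(F)\KK$ is dense in $\KK$ for every split factor $F$. The second claim follows by taking $F$ to contain the given local algebra.

(4) By the proof of (1), no nonzero representation of $\KK$ vanishes on all the $e_nf_n$. So these elements generate $\KK$ as a closed ideal. Choose countable $*$-strongly dense subsets of the unit balls of $\A(I)$ and $\A(J)$. By (3) and Lemma \ref{lem:gen}, the elements $we_nf_nw'$, with $w,w'$ words in these subsets, span a dense subspace of $\KK$.
\end{proof}

\begin{remark}\label{rem:compact}
\begin{itemize}
\item[(1)] If $\A$ is completely rational with $n$ sectors, then $C^*_\locn(\A)\simeq B(\H)^{\oplus n}$ by \cite[Thm.~3.3]{CCHW13}. The only separable essential ideal of this algebra is $\K(\H)^{\oplus n}$. So our $\KK$ agrees with the ideal defined there for such nets.
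\item[(2)] By \cite[Thm.~2.16]{CCHW13}, the heat kernels $e^{-tL_0}$, $t>0$, belong to $C^*_\locn(\A)$. By Theorem \ref{th:ideal} (3), $e^{-L_0/n}\to1$ strictly. Hence $\pi(\KK)\subset\K(\H_\pi)$ whenever $e^{-L_0^\pi}$ is compact.
\item[(3)] In the vacuum representation $\pi_0$, Haag duality gives $F_1'\subset F_2$. So $\H=\H_1\otimes\H_2\otimes\H_3$, with $F_1=B(\H_1\otimes\H_2)$ and $F_2=B(\H_2\otimes\H_3)$. The products in \eqref{eq:pair} are then compact, and $\pi_0(\KK)=\K(\H)$.
\end{itemize}
\end{remark}

\section{The image in locally normal representations}\label{sec:image}

\begin{definition}
A locally normal representation $\pi$ is \emph{generated on the line} if $\pi(\Ap)''=\pi(C^*(\A))''$.
\end{definition}

By rotation covariance, this does not depend on $p$. If $\A$ is strongly additive, every locally normal representation is generated on the line. For any net, the property holds in finite statistical dimension, because local and global intertwiners then coincide \cite[Thm.~2.3]{GL96}.

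\begin{theorem}\label{th:mult}
Let $\pi$ be a locally normal representation of a conformal net $\A$, and put $B=\pi(\KK)$. Assume that every nondegenerate representation of $B$, viewed as a representation of $\A$, is generated on the line. Then
\[
\pi(\Alg(\A))=\pi(C^*(\A))=M(B).
\]
More precisely, if $I,J\in\I$ cover $S^1$, then every $m\in M(B)$ equals $\pi(x_1y_1x_2y_2x_3y_3x_4)$ for some $x_i\in\A(J)$ and $y_i\in\A(I)$ whose norms have product at most $6\|m\|$.
\end{theorem}

\begin{proof}
We omit $\pi$ from the notation and choose $I_*\subset I\cap J$. The inclusion $\pi(C^*(\A))\subset M(B)$ is clear. Call a product $x_1y_1\cdots x_4$ of seven contractions as above a \emph{word}. Let $m\in M(B)$ be a contraction. We show in three steps that $m$ is within $1/2$ of a sum of three words.

(1) \emph{Reduction to a tridiagonal matrix.} Take a covering pair, and minimal projections $e_i\in F_1$ and $f_j\in F_2$ with $\sum_ie_i=\sum_jf_j=1$. The column $V=(e_if_j)_{(i,j)}$ is an isometry. It factors as $V=V_IV_J$, where $V_J=(f_j)_j$ and $V_I=(e_i\delta_{jj'})_{(i,j),j'}$ are isometric matrices over $\A(J)$ and $\A(I)$. Enumerate its entries as $v_1,v_2,\dots$. They lie in $B$, and $\sum_nv_n^*v_n=1$ strictly, by Theorem \ref{th:ideal} (3).

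Put $Z=VmV^*$, and let $Q_N$ be the scalar projection onto the first $N$ coordinates. The finitely many nonzero entries of $mV^*Q_N$ lie in $B$. Hence $\|(1-Q_{N'})ZQ_N\|\to0$ as $N'\to\infty$, and the same holds for $Z^*$. Choose $0=N_0<N_1<\cdots$ with
\[
\|(1-Q_{N_{l+1}})ZQ_{N_l}\|\le2^{-l-3},\qquad\|Q_{N_l}Z(1-Q_{N_{l+1}})\|\le2^{-l-3}.
\]
With $E_l=Q_{N_l}-Q_{N_{l-1}}$ for $l\ge1$ and $E_0=0$, we get
\[
\Big\|Z-\sum_{d=-1}^1\sum_{l\ge1}E_{l+d}ZE_l\Big\|\le\frac14 .
\]

(2) \emph{Approximation of the blocks.} Fix $p\in J$. Apply the hypothesis to the universal representation of $B$. By the Kaplansky density theorem, $m$ is a $\sigma$-weak limit in $B^{**}$ of contractions $a\in\Ap$. So, for each $N$, the matrix $Q_NZQ_N\in M_N(B)$ lies in the weak closure of the convex set of the matrices $Q_NVaV^*Q_N$. It therefore lies in the norm closure. Choose contractions $a_l\in\Ap$ with
\[
\|Q_{N_{l+1}}V(m-a_l)V^*Q_{N_{l+1}}\|\le1/12,
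\]
and put $Z_d=\sum_lE_{l+d}Va_lV^*E_l$. Then $\|Z-\sum_dZ_d\|\le1/2$, so $\|m-\sum_dV^*Z_dV\|\le1/2$.

(3) \emph{Each $V^*Z_dV$ is a word.} By Lemma \ref{lem:gen}, $a_l=u_l^*y_lu_l$. Put $u=\diag(u_l)$ and $y=\diag(y_l)$. The column $C=(E_l)_l$ and the row $R=(E_{l+d})_l$ are contractions with scalar entries. We have
\[
V^*Z_dV=V_J^*\cdot\big(V_I^*R(V_I\otimes1)\big)\cdot\big((V_J\otimes1)u^*\big)\cdot y\cdot\big(u(V_J^*\otimes1)\big)\cdot\big((V_I^*\otimes1)CV_I\big)\cdot V_J .
\]
The seven factors are contractive matrices over $\A(J)$ and $\A(I)$ alternately. So the product is a word.

Iterating on the error, we obtain $m=\sum_k\lambda_kw_k$ with words $w_k=x_{1,k}y_{1,k}\cdots x_{4,k}$ and $\lambda_k>0$, $\sum_k\lambda_k=6$. This series is the product of the row $(\lambda_k^{1/2}x_{1,k})$, five diagonal matrices, and the column $(\lambda_k^{1/2}x_{4,k})$. This gives the required factorization.
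\end{proof}

\begin{corollary}\label{cor:closed}
Let $\pi$ be a locally normal representation which is generated on the line. The following are equivalent.
\begin{itemize}
\item[$(i)$] $\pi(C^*(\A))$ is weakly closed.
\item[$(ii)$] $\pi(\Alg(\A))=\pi(C^*(\A))''$.
\item[$(iii)$] $\pi$ is quasi-equivalent to a representation in which $\KK$ acts by compact operators.
\end{itemize}
They hold if $e^{-L_0^\pi}$ is compact. In particular, if $\pi$ is also irreducible and $L_0^\pi$ has finite-dimensional eigenspaces, then $\pi(\Alg(\A))=B(\H_\pi)$, whatever the statistical dimension.
\end{corollary}

\begin{proof}
Put $B=\pi(\KK)$ and $W=\pi(C^*(\A))''=B''$. If $(iii)$ holds, then $M(B)=W=B^{**}$. Every nondegenerate representation of $B$ then extends to a normal representation of $W$, and so is generated on the line. Theorem \ref{th:mult} gives $(ii)$, and $(ii)$ implies $(i)$.

Assume $(i)$. Then $B$ is a separable ideal of $W$. For $h\in B_+$ and $t>0$, the spectral projection $e=1_{[t,\infty)}(h)$ lies in $B$. The von Neumann algebra $eWe\subset B$ is norm separable, hence finite-dimensional. These projections have supremum $1$ and span a dense subspace of $B$. So $W$ is a product of factors $B(\H_i)$, and $B$ acts on $\bigoplus_i\H_i$ by compact operators. This is $(iii)$.

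The last claims follow from Remark \ref{rem:compact} (2). For irreducible $\pi$, note that $e^{2\pi iL_0^\pi}$ is a scalar, so the spectrum of $L_0^\pi$ lies in a translate of $\N$.
\end{proof}

The Virasoro nets $\Vir_c$ with $c>1$ are not strongly additive \cite{BSM90}, and for $c\ge1$ there are many examples of sectors with infinite statistical dimension \cite{Car03,Car04}. The corollary still applies to them.

\begin{corollary}\label{cor:vir}
If $\pi$ is an irreducible locally normal representation of a Virasoro net $\A$, then $\pi(\Alg(\A))=B(\H_\pi)$.
\end{corollary}

\begin{proof}
By \cite[Prop.~2.1]{Car04}, $\pi$ comes from an irreducible unitary lowest weight module, with stress-energy tensor $T_\pi$. In particular $L_0^\pi$ has finite-dimensional eigenspaces. Weiner proved that the unitaries $e^{iT_\pi(f)}$, with $f$ real, smooth and $f(p)=0$, act irreducibly \cite[Cor.~3.6 and proof of Prop.~3.7]{Wei08}. It remains to see that they lie in $\pi(\Ap)''$.

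The only distributions in the Sobolev space $H^{-3/2}$ supported at $p$ are the multiples of $\delta_p$. By the Hahn--Banach theorem, such an $f$ is the limit in $H^{3/2}$ of real smooth functions $f_k$ vanishing near $p$. For an eigenvector $\xi$ of $L_0^\pi$, the vectors $L_n\xi$ are mutually orthogonal, and $\|L_n\xi\|^2=O(1+|n|^3)$. Hence $T_\pi(f_k)\xi\to T_\pi(f)\xi$. These eigenvectors span a core for $T_\pi(f)$, so $e^{iT_\pi(f_k)}\to e^{iT_\pi(f)}$ strongly.
\end{proof}

\section{The universal C*-algebra in arbitrary representations}\label{sec:universal}

We now turn to the kernel of $\pi_\locn$. Infinite sums and strong limits are not available in $C^*(\A)$, and the next two subsections provide substitutes for them. They apply to every conformal net.

\subsection*{Two-interval algebras}

If $I_1\cap I_2$ has two components, the definition of $C^*(\A)$ makes $\iota_{I_1}$ and $\iota_{I_2}$ agree on the algebra of each component. It does not say that they agree on the von Neumann algebra which the two generate.

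\begin{proposition}\label{prop:two}
For all $I_1,I_2\in\I$, the embeddings $\iota_{I_1}$ and $\iota_{I_2}$ agree on $\A(I_1\cap I_2)$.
\end{proposition}

\begin{proof}
We may assume that $I_1\cap I_2$ has two components $K_1,K_2$. Choose intervals with disjoint closures, in the cyclic order
\[
\Gamma_1,\ C_1,\ D_1,\ \Gamma_2,\ D_2,\ C_2,
\]
such that $\Gamma_i\subset I_i'$ and $K_i\Subset C_i$. The embeddings $\alpha=\iota_{\Gamma_1'}$ and $\beta=\iota_{\Gamma_2'}$ extend $\iota_{I_1}$ and $\iota_{I_2}$. They have the following properties.
\begin{itemize}
\item[(a)] They agree on the C*-algebra generated by $\A(C_1\cup D_1)$ and $\A(C_2\cup D_2)$.
\item[(b)] $\alpha(\A(D_1\cup D_2))$ commutes with $\beta(\A(C_1\cup C_2))$. Indeed, the arc which joins $D_1$ to $D_2$ through $\Gamma_2$ and the arc which joins $C_1$ to $C_2$ through $\Gamma_1$ have disjoint closures.
\end{itemize}
Take split factors $\A(K_i)\subset A_i\subset\A(C_i)$. We show that $\alpha=\beta$ on $A_1\vee A_2\simeq A_1\bar\otimes A_2$.

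First let $X=\sum_ne_na_n$, where the $e_n\in A_1$ are projections with sum $1$ and $(a_n)$ is a bounded sequence in $A_2$. Let $u_n$ be pairwise inequivalent finite-dimensional irreducible unitary representations of $\mathrm{SL}(3,\Z)$ on spaces $V_n$. Put $u=\bigoplus_nu_n$ and $V=\bigoplus_nV_n$. Let $r_n$ and $\bar r_n$ be the projections onto $V_n$ and $\bar V_n$, and let $P_n$ be the rank one projection onto the invariant vectors of $V_n\otimes\bar V_n$. Then $P=\sum_nP_n$ projects onto the invariant vectors of $u\otimes\bar u$. The group $\mathrm{SL}(3,\Z)$ has property (T), so its full C*-algebra contains a projection which acts in every representation as the projection onto the invariant vectors \cite{AW81}. Hence $P$ lies in the \emph{norm} closure of the algebraic tensor product of $B(V)$ and $B(\bar V)$.

Embed $B(V\otimes\bar V\otimes\ell^2)$ in $\A(D_1)$ and $B(\bar V)$ in $\A(D_2)$, normally and unitally. Number the four tensor factors $1,2,3,4$ and indicate them by superscripts. Put
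\[
Q=\sum_ne_nP_n^{14}=\Big(\sum_ne_nr_n^1\Big)P^{14},\qquad\text{so that}\qquad XQ=\Big(\sum_n\bar r_n^4a_n\Big)Q .
\]
By (a), $\alpha$ and $\beta$ agree on $Q$ and on $XQ$. Thus $(\alpha(X)-\beta(X))\alpha(Q)=0$.

Choose isometries $v_n\in B(V\otimes\bar V\otimes\ell^2)$ with $v_nv_n^*=P_n^{12}$, and put $v=\sum_ne_nv_n$. Let $S$ be the flip of the factors $2$ and $4$. Then $Sv$ is an isometry and $QSv=Sv$. Since $v$ commutes with $X$, the element $\alpha(v)=\beta(v)$ commutes with $\alpha(X)$ and $\beta(X)$. The element $\alpha(S)$ commutes with $\alpha(X)$, and by (b) also with $\beta(X)$. Therefore
\[
\alpha(Sv)(\alpha(X)-\beta(X))=(\alpha(X)-\beta(X))\alpha(Q)\alpha(Sv)=0,
\]
and $\alpha(X)=\beta(X)$. The same holds with $A_1$ and $A_2$ exchanged.

Finally, let $e_{mn}$ be matrix units generating $A_1$, and let $t_n\in A_2$ be isometries with $\sum_nt_nt_n^*=1$. By what we have shown, $\alpha$ and $\beta$ agree on the isometry
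\[
w=\sum_ne_{1n}t_n=\Big(\sum_ne_{1n}t_nt_n^*\Big)\Big(\sum_ne_{nn}t_n\Big).
\]
For any $X\in A_1\vee A_2$ we have $wXw^*\in e_{11}A_2$. So they agree on $X=w^*(wXw^*)w$.
\end{proof}

\subsection*{Passing to strong limits}

For each type I factor $F$ below we fix finite rank projections $P_n^F\nearrow1$, with $P_0^F=0$. Given $R\in\N$ and integers $0=\nu_0<\nu_1<\cdots$, put
\[
E_l^F=P^F_{\nu_l}-P^F_{\nu_{l-1}},\qquad\beta_l=R^{-1/2}\sum_{t=1}^R\delta_{\nu_{l+t}}\in\ell^2(\N),\qquad W_F=\sum_{l\ge1}E_l^F\otimes\beta_l .
\]
Then $W_F$ is an isometric column with entries in $F$. We say that a statement holds \emph{for fast growing $\nu$} if it holds whenever each $\nu_{l+1}$ exceeds a bound depending only on $l$ and $\nu_l$. Finitely many such statements can be arranged at once.

\begin{lemma}\label{lem:coarse}
Let $F,G$ be type {\rm I} factors on $\H$, and let $x,Y$ be contractions such that, for every $n$,
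\[
\lim_m\|(1-P_m^G)xP_n^FY\|=0,\qquad\lim_m\|P_n^Gx(1-P_m^F)\|=0 .
\]
Then $\|(W_Gx-(x\otimes1)W_F)Y\|\le4R^{-1/2}$ for fast growing $\nu$.
\end{lemma}

\begin{proof}
We have $W_Gx-(x\otimes1)W_F=\sum_{l,l'}E_{l'}^GxE_l^F\otimes(\beta_{l'}-\beta_l)$. The terms with $l'=l$ vanish. Those with $l'=l+1$ have orthogonal ranges and orthogonal supports, so their sum has norm at most $\|\beta_{l+1}-\beta_l\|=(2/R)^{1/2}$. The same holds for $l'=l-1$.

For fixed $l'$, the sum over $l\ge l'+2$ has norm at most $2\|P^G_{\nu_{l'}}x(1-P^F_{\nu_{l'+1}})\|$. For fixed $l$, the sum over $l'\ge l+2$, multiplied on the right by $Y$, has norm at most $2\|(1-P^G_{\nu_{l+1}})xE_l^FY\|$. For fast growing $\nu$ all these bounds add up to at most $R^{-1/2}$.
\end{proof}

In the next two statements, $I,J\in\I$ cover $S^1$ and $I_*\subset I\cap J$. To a bounded sequence $(x_n)$ in $\A(I)$ we associate $X=[\diag(x_n)]_I\in C^*(\A)$, and similarly for $J$.

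\begin{proposition}\label{prop:limit}
Consider finitely many bounded sequences $(x_n^{(i)})_n$, each in $\A(I)$ or in $\A(J)$, with $*$-strong limits $x^{(i)}$. For every noncommutative $*$-polynomial $a$, the following hold in $C^*(\A)$:
\[
\|a(x^{(1)},x^{(2)},\dots)\|\le\|a(X^{(1)},X^{(2)},\dots)\|,\qquad a(X^{(1)},X^{(2)},\dots)\ge0\ \Rightarrow\ a(x^{(1)},x^{(2)},\dots)\ge0 .
\]
\end{proposition}

\begin{proof}
We may assume that the sequences consist of contractions and that the family is closed under adjoints. It suffices to find contractions $w\in C^*(\A)$ for which $\|w^*w-1\|$ and all $\|X^{(i)}w-wx^{(i)}\|$ are arbitrarily small, since then $w^*a(X)w$ approximates $a(x)$. We obtain $w$ by averaging the columns $W_F$ over factors $F$ which cover the circle up to one small gap. The point is that this column hardly depends on the gap, for most choices of the gap.

(1) \emph{The factors.} Fix $N\ge2$ and $R$. Choose intervals $M_0,\dots,M_{2N}$ with disjoint closures, contained in $I'$ for $k\le N$ and in $J'$ for $k>N$. For $k\ge1$ choose intervals $\Gamma_k^1\Subset\Gamma_k^2\Subset\dots\Subset\Gamma_k^5\Subset M_k$. By the split property there are type I factors as follows, for $1\le k,j\le2N$ and $k\ne j$.
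\begin{itemize}
\item $F_k$ lies between $\A((\Gamma_k^3)')$ and $\A((\Gamma_k^2)')$.
\item $D_{kj}=D_{jk}$ lies between $\A((\Gamma_k^4)'\cap(\Gamma_j^4)')$ and $\A((\Gamma_k^3)'\cap(\Gamma_j^3)')$. It is generated by two split factors, one for each component. We take $P_n^{D_{kj}}$ to be a product of finite rank projections of these two.
\item $G_k$ lies between $\A(\Gamma_k^5)$ and $\A(M_k)$.
\item $G_k^+$ and $G_k^-$ are split factors in the algebras of the two components of $\Gamma_k^5\setminus\bar\Gamma_k^1$. Each contains the algebra of a neighbourhood of the corresponding component of $\bar\Gamma_k^4\setminus\Gamma_k^2$.
\end{itemize}
Note that $G_i\subset D_{kj}\subset F_k\cap F_j$ for $i\ne k,j$.

Choose commuting positive operators $H_k^\pm$ and $H_k$, with integer spectrum and compact resolvent in $G_k^\pm$ and $G_k$ respectively, such that $H_k\ge H_k^\pm$. All these operators commute, and we describe their joint spectral projections by conditions on their values. Let $Q_k$ be the projection for the condition that $k$ is the first index at which $H_1,\dots,H_{2N}$ attain their maximum. Then $\sum_kQ_k=1$. Put
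\[
H_{kj}=\max_{i\ne k,j}H_i,\qquad Y_{kj}=1[\max(H_k^+,H_k^-,H_j)\le H_{kj}].
\]
Then $1-Q_k-Q_j\le Y_{kj}$, and $Y_{kj}\in\A(M_0'\cap(\Gamma_k^1)')$.

(2) \emph{Comparison of $F_k$ with $D=D_{kj}$.} We check the hypotheses of Lemma \ref{lem:coarse} for $F=D$, $G=F_k$, $x=1$ and $Y=Y_{kj}$. The second one holds because $D\subset F_k$. For the first, $H_{kj}$ is affiliated with $D$, so $\|P_n^D\,1[H_{kj}>s]\|\to0$ as $s\to\infty$. Moreover,
\[
1[H_{kj}\le s]\,Y_{kj}=g\,1[H_{kj}\le s]\,Y_{kj},\qquad g=1[H_k^+\le s]\,1[H_k^-\le s]\,1[H_j\le s].
\]
So it is enough to prove that $\|(1-P_m^{F_k})P_n^Dg\|\to0$ as $m\to\infty$.

These operators lie in $\A((\Gamma_k^1)')$, which we embed in $C^*(\A)$. Let $\xi$ be a vector in any representation $\sigma$ of $C^*(\A)$. By Corollary \ref{cor:cool}, $\sigma(g)\xi$ has no singular point in $\bar\Gamma_k^4\setminus\Gamma_k^2$ or in $\bar\Gamma_j^4$. Applying that corollary to the two factors of $P_n^D$, we find $\Sing\sigma(P_n^Dg)\xi\subset\Gamma_k^2$. By Proposition \ref{prop:sing} (1) this vector is normal on $(\Gamma_k^2)'$, so $\sigma((1-P_m^{F_k})P_n^Dg)\xi\to0$. Dini's theorem on the state space of $C^*(\A)$ gives convergence in norm. Thus, for fast growing $\nu$,
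\[
\|(W_{F_k}-W_{D_{kj}})Y_{kj}\|\le4R^{-1/2}.
\]

(3) \emph{Averaging.} Define isometries $w_k=[W_{F_k}]_{(\Gamma_k^1)'}$ and orthogonal projections $q_k=\iota_{M_0'}(Q_k)$ in $C^*(\A)$. By Proposition \ref{prop:two}, $[W_{D_{kj}}]$ has the same image under $\iota_{(\Gamma_k^1)'}$ and $\iota_{(\Gamma_j^1)'}$. Likewise $Y_{kj}$ has the same image under $\iota_{(\Gamma_k^1)'}$ and $\iota_{M_0'}$. Step (2) therefore gives $\|(w_k-w_j)(1-q_k-q_j)\|\le8R^{-1/2}$ for $k\ne j$. Hence, for a unit vector $\xi$ in any representation and all $k,j$,
\[
\|(w_k-w_j)\xi\|\le8R^{-1/2}+2\|q_k\xi\|+2\|q_j\xi\| .
\]
Let $k$ and $j$ each run over one of the sets $\{1,\dots,N\}$ and $\{N+1,\dots,2N\}$. Since $\sum_k\|q_k\xi\|^2=1$, the mean of the right side is at most $\delta=8R^{-1/2}+4N^{-1/2}$. So the means
\[
w=\frac1N\sum_{k\le N}w_k,\qquad w'=\frac1N\sum_{k>N}w_k
\]
satisfy $\|w-w'\|\le\delta$ and $\|w\xi\|\ge1-\delta$. In particular $\|w^*w-1\|\le2\delta$.

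(4) \emph{Intertwining.} Let $x_n\to x$ be one of the given sequences in $\A(I)$, and let $k\le N$, so that $\A(I)\subset F_k$. For fast growing $\nu$, Lemma \ref{lem:coarse} with $F=G=F_k$ and $Y=1$ gives $\|W_{F_k}x-(x\otimes1)W_{F_k}\|\le4R^{-1/2}$. Also
\[
\|\diag(x_n-x)W_{F_k}\|\le\sum_l\sup_{n\ge\nu_{l+1}}\|(x_n-x)P_{\nu_l}^{F_k}\|\le R^{-1/2}
\]
for fast growing $\nu$. Hence $\|Xw-wx\|\le5R^{-1/2}$. For a sequence in $\A(J)$ the same estimate holds for $w'$, and so $\|Xw-wx\|\le5R^{-1/2}+2\delta$. Letting $N,R\to\infty$ finishes the proof.
\end{proof}

The next lemma lets us check the hypothesis of this proposition term by term, provided that each term leaves a gap, however small.

\begin{lemma}\label{lem:gap}
Let $M\subsetneq I'$ and $\Gamma_n\Subset M$ be intervals. There is a unital $*$-homomorphism $\Psi:\prod_n\A(\Gamma_n')\to C^*(\A)$ such that
\[
\Psi((x_n))=[\diag(x_n)]_J,\qquad\Psi((y_n))=[\diag(y_n)]_I
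\]
for all bounded sequences $x_n\in\A(J\setminus\bar\Gamma_n)$ and $y_n\in\A(I)$.
\end{lemma}

\begin{proof}
Fix $\Gamma\Subset M$. Choose diffeomorphisms $g_n$ supported in $M$ with $g_n\Gamma_n\supset\Gamma$. Put $u_n=U(g_n)$ and $u=[\diag(u_n)]_J$, and define
\[
\Psi((a_n))=u^*[\diag(u_na_nu_n^*)]_{\Gamma'}\,u .
\]
Since $u_nx_nu_n^*\in\A(J\cap\Gamma')$, Proposition \ref{prop:two} allows us to replace the subscript $\Gamma'$ by $J$. This gives the first formula. Since $M\ne I'$, there is an interval $I^+\supset I\cup M$, and $u=[\diag(u_n)]_{I^+}$ by the same proposition. Each $u_n$ commutes with $y_n$, so computing in $\A(I^+)$ gives the second formula.
\end{proof}

\subsection*{Locality and the structure theorem}

Our first application settles the question raised in \cite[Rem.~2.2 (6)]{CCHW13}.

\begin{theorem}\label{th:locality}
For every conformal net and every $I_0\in\I$, the algebras $\iota_{I_0}(\A(I_0))$ and $\iota_{I_0'}(\A(I_0'))$ commute in $C^*(\A)$.
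\end{theorem}

\begin{proof}
Let $I_0=(a,b)$, $x\in\A(I_0)$ and $y\in\A(I_0')$. Choose $a<a_1<b_0<b$ and $J\Supset I_0$, and put $I=(a_1,b)'$ and $M=(b_0,b)$. By additivity and the Kaplansky density theorem, $x$ is the $*$-strong limit of a bounded sequence $x_n\in\A((a,b_n))$ with $b_0<b_n<b$. Take $\Gamma_n\Subset(b_n,b)$, and let $Y$ be associated with the constant sequence $y$. Since $x_ny=yx_n$, Lemma \ref{lem:gap} gives $XY=YX$. By Proposition \ref{prop:limit}, $xy=yx$ in $C^*(\A)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\A$ be a strongly additive conformal net on $S^1$. Then $\pi_\locn$ is faithful, and
\[
\Alg(\A)=C^*(\A)\simeq C^*_\locn(\A)=M(\KK).
\]
If $I,J\in\I$ cover $S^1$, every element of $C^*(\A)$ is a product of seven elements taken alternately from $\A(J)$ and $\A(I)$. Moreover, $\pi(C^*(\A))=M(\pi(\KK))$ for every locally normal representation $\pi$.
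\end{theorem}

\begin{proof}
By Theorem \ref{th:mult}, only the faithfulness of $\pi_\locn$ remains to be shown. Let $a$ be a $*$-polynomial in elements of $\A(I)$ and $\A(J)$ with $\|\pi_\locn(a)\|\le1$. By Lemma \ref{lem:gen} it suffices to prove that $\|a\|\le1$. Fix $\eps>0$ and $p\in I'$. We use the notation of case (L) in Section \ref{sec:ideal}, so that $\A^\circ(I)=\A(I)$.

(1) \emph{Approximation on the line.} By strong additivity, $\A^\circ(I_0)$ is weakly dense in $\A(I_0)$ for every interval $I_0$. So each $x\in\A(J)$ which occurs in $a$ is the $*$-strong limit of a bounded sequence $x_n\in\A^\circ(J)$. Replacing each such $x$ by $x_n$, we obtain elements $a_n\in\Ap$ with $C_0=\sup_n\|a_n\|<\infty$. By Proposition \ref{prop:two} and Theorem \ref{th:ideal} (3), $\pi_\locn(a_n)\to\pi_\locn(a)$ strictly.

Take a covering pair and finite rank projections $e_n\in F_1$ and $f_n\in F_2$ increasing to $1$. Since $e_nf_n\in\KK$, we may pass to a subsequence of the approximants so that
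\[
\|\pi_\locn(a_ne_nf_n)\|\le1+\eps .
\]

(2) \emph{An inequality in the bidual.} Fix $n$, and let $\sigma$ be the universal representation of the norm closure of $\Ap$. On $z_{I_0}\H_\sigma$, the restriction of $\sigma$ to $\A^\circ(I_0)$ extends to a normal representation of $\A(I_0)$. Let $\hat e\le z_I$ and $\hat f\le z_J$ be the images of $e_n$ and $f_n$ under these extensions. On $z\H_\sigma$ the extensions form a locally normal representation $\pi$ of $\A$, which agrees with $\sigma$ on $\Ap$.

By Corollary \ref{cor:z}, $z_Iz_J=z$. Hence $\hat e\hat f=z\hat e\hat f=\pi(e_nf_n)z$, and $\|\sigma(a_n)\hat e\hat f\|\le1+\eps$. From $1=\hat e\hat f+(1-\hat e)+\hat e(1-\hat f)$ we obtain
\[
\|\sigma(a_n)\xi\|\le(1+\eps)\|\xi\|+C_0\big(\|(1-\hat e)\xi\|+\|(1-\hat f)\xi\|\big).
\]
Squaring gives, with the constant $C=2(1+\eps^{-1})C_0^2$, which does not depend on $n$,
\begin{equation}\label{eq:bidual}
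\sigma(a_n^*a_n)\le(1+\eps)^3+C\big((1-\hat e)+(1-\hat f)\big).
\end{equation}

(3) \emph{An inequality in $\Ap$.} The weak closure of $\A^\circ(J)$ in the representation $\id\oplus\sigma$ on $\H\oplus\H_\sigma$ contains the projection $1\oplus z_J$ onto its normal vectors. So it contains $f_n\oplus\hat f$. By the Kaplansky density theorem there are positive contractions $\beta_\lambda\in\A^\circ(J)$ with $\beta_\lambda\to1-f_n$ and $\sigma(\beta_\lambda)\to1-\hat f$ strongly. The same holds for $\A(I)$ and $e_n$.

Consider the convex set of pairs of positive contractions $\alpha\in\A(I)$, $\beta\in\A^\circ(J)$ with
\[
\omega(\alpha)\le\omega(1-e_n)+1/n,\qquad\omega(\beta)\le\omega(1-f_n)+1/n .
\]
We claim that it contains a pair $(\alpha_n,\beta_n)$ such that
\begin{equation}\label{eq:line}
a_n^*a_n\le(1+\eps)^3+\eps+C(\alpha_n+\beta_n).
\end{equation}
Otherwise the self-adjoint elements $(1+\eps)^3+C(\alpha+\beta)-a_n^*a_n$ form a convex set at distance at least $\eps$ from the positive cone. By the Hahn--Banach theorem, some state is at most $-\eps$ on this set. It is a vector state of $\sigma$, and passing to the limit along the above nets contradicts \eqref{eq:bidual}.

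(4) \emph{Conclusion.} Since $\omega$ is faithful on the local algebras, $\alpha_n$ and $\beta_n$ tend strongly to $0$. Choose an interval $M\subsetneq I'$ containing $p$. Then choose $\Gamma_n\Subset M$ containing $p$ and so small that $\beta_n$ and all the $x_n$ lie in $\A(J\setminus\bar\Gamma_n)$. Apply the homomorphism of Lemma \ref{lem:gap} to \eqref{eq:line}, and then Proposition \ref{prop:limit}. We obtain $a^*a\le(1+\eps)^3+\eps$ in $C^*(\A)$. As $\eps$ was arbitrary, $\|a\|\le1$.
\end{proof}

Completely rational nets are strongly additive, so Remark \ref{rem:compact} (1) gives the following.

\begin{corollary}
If $\A$ is completely rational with $n$ sectors, then $C^*(\A)\simeq B(\H)^{\oplus n}$.
\end{corollary}

\section{A counterexample without strong additivity}\label{sec:counter}

In this section $\A=\Vir_c$ with $c>28$. We write
\[
c=1+12\kappa^2,\qquad\kappa=b^{-1}+b/2,\qquad0<b<1 .
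\]
We construct a quantity which one local operator can change only by a limited amount, while functions of $L_0$ can change it arbitrarily.

Let $\mathsf x,\mathsf q$ act on $L^2(\R)$ with $[\mathsf x,\mathsf q]=i$. Let $\mathsf J_n$, $n\ne0$, act on the Fock space $\mathcal F$, with $[\mathsf J_m,\mathsf J_n]=m\delta_{m+n,0}$ and vacuum vector $\Omega$, and put $\mathsf J_0=\mathsf q$. On $L^2(\R)\otimes\mathcal F$ the operators
\[
L_n=\frac12\sum_k:\!\mathsf J_k\mathsf J_{n-k}\!:+\,i\kappa n\mathsf J_n+\frac{\kappa^2}2\delta_{n,0}
\]
form a unitary representation of the Virasoro algebra with central charge $c$. Let $T$ now denote its stress-energy tensor.

For each fixed value of $\mathsf q$, this representation integrates to a locally normal representation of $\A$ \cite{BSM90,Wei17}. On a given interval, these fibres are conjugate by Weyl operators depending continuously on $\mathsf q$. Their direct integral is thus a locally normal representation $\pi$, and $\pi(\A(I))$ is generated by the $e^{iT(f)}$ with $f$ supported in $I$. By the Trotter formula, $L_0$ is affiliated with $\pi(C^*(\A))''$.

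The field
\[
\phi(\theta)=\mathsf x+\mathsf q\theta+i\sum_{n\ne0}n^{-1}\mathsf J_ne^{-in\theta},\qquad\theta\in\R,
\]
satisfies $i[T(f),\phi]=f\phi'+\kappa f'$. In integrated form, every $u$ in the group $\mathcal G$ generated by the $e^{iT(f)}$ satisfies
\begin{equation}\label{eq:phi}
u^*\phi(\theta)u=\phi(g(\theta))+\kappa\log g'(\theta)
\end{equation}
after smearing, where $g$ is the corresponding diffeomorphism of $\R$. Put $\Omega_0=\psi\otimes\Omega$, with $\psi$ a centred Gaussian unit vector.

\begin{lemma}\label{lem:Q}
There are positive self-adjoint operators $Q_{s,t}$, for real $s<t$, with the following properties.
\begin{itemize}
\item[$(1)$] $Q_{s,t}\le Q_{s',t'}$ as quadratic forms, if $(s,t)\subset(s',t')$.
\item[$(2)$] $Q_{s,t}$ commutes strongly with $\pi(\A(I))$, if $e^{is},e^{it}\notin I$.
\item[$(3)$] $e^{iy\mathsf q}Q_{s,t}e^{-iy\mathsf q}=e^{by}Q_{s,t}$ for all real $y$.
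\item[$(4)$] $\Omega_0$ is not in the kernel of $Q_{s,t}$.
\end{itemize}
\end{lemma}

\begin{proof}
The state $\Omega_0$ is Gaussian for $\phi$. Its two-point function is
\[
G(\theta,\theta')=-\log\big(1-e^{-i(\theta-\theta')}\big)+G_0(\theta,\theta'),
\]
where $G_0$ is a polynomial. For real $k\in C_c^\infty(\R)$ put $V(k)=e^{-b^2G(k,k)/2}e^{b\phi(k)}$. The coherent vectors $\xi=e^{i\phi(k_0)}\Omega_0$ span a dense subspace $\mathcal D_0$. For such a vector,
\begin{equation}\label{eq:VV}
\langle V(k)\xi,V(k')\xi\rangle=\exp\Big(b^2G(k,k')+b\int\mu\,(k+k')\Big),
\end{equation}
where $\mu$ is a continuous function depending on $k_0$. Let $\mathcal D$ be the span of $\mathcal G\mathcal D_0$.

Fix a smooth probability density $\chi$ with compact support, and put $\chi_{\eps,\theta}=\eps^{-1}\chi((\cdot-\theta)/\eps)$. On $\mathcal D$ define the positive symmetric operators
\[
Q_{s,t}^\eps=\eps^{b^2/2}\int_s^te^{b\phi(\chi_{\eps,\theta})}\,d\theta .
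\]
Let $u$ and $g$ be as in \eqref{eq:phi}, and let $k_{\eps,\theta}$ be the push-forward of the density $\chi_{\eps,\theta}$ under $g$. Locally uniformly in $\theta$,
\[
G(k_{\eps,\theta},k_{\eps,\theta})=-\log(\eps g'(\theta))+C_\chi+G_0(g(\theta),g(\theta))+o(1),
\]
with a constant $C_\chi$. Put $h(\theta)=\exp(b^2(C_\chi+G_0(\theta,\theta))/2)$. Since $b\kappa-b^2/2=1$, equation \eqref{eq:phi} gives, for coherent $\xi$,
\[
u^*Q_{s,t}^\eps u\,\xi=\int_s^t(1+o(1))\,g'(\theta)\,h(g(\theta))\,V(k_{\eps,\theta})\xi\,d\theta .
\]

Take the inner product of two such vectors, with the same $\xi$ but possibly different $\eps$, $u$ and $(s,t)$, and use $g(\theta)$ as the integration variable in each. The logarithmic kernel, averaged against two such densities, exceeds its value at their centres by at most a constant. So, by \eqref{eq:VV}, the integrand is bounded by a constant times $\dist(\theta-\theta',2\pi\Z)^{-b^2}$. This is locally integrable because $b<1$. By dominated convergence the inner product tends to the integral of
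\[
h(\theta)h(\theta')\exp\big(b^2G(\theta,\theta')+b\mu(\theta)+b\mu(\theta')\big)
\]
over the product of the two image intervals. Hence $u^*Q_{s,t}^\eps u\,\xi$ converges in norm, and the limit depends only on $\xi$ and on the interval $(g(s),g(t))$.

It follows that $Q_{s,t}=\lim_{\eps\to0}Q_{s,t}^\eps$ exists on $\mathcal D$, and that $u^*Q_{s,t}u=Q_{g(s),g(t)}$ there. We take its Friedrichs extension. Property (1) holds on $\mathcal D$ and passes to the closed forms. If $f$ is supported in $I$ as in (2), its flow fixes $s$ and $t$. Then $e^{iT(f)}$ preserves $\mathcal D$ and the form of $Q_{s,t}$, which gives (2). The unitary $e^{-iy\mathsf q}$ commutes with $\mathcal G$, preserves $\mathcal D_0$, and shifts $\phi$ by the constant $y$, which gives (3). Finally $\langle\Omega_0,Q_{s,t}\Omega_0\rangle=\int_s^th>0$.
\end{proof}

\begin{theorem}\label{th:counter}
For $\A=\Vir_c$ with $c>28$, both inclusions
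\[
\pi_\locn(\Alg(\A))\subset C^*_\locn(\A)\subset M(\KK)
\]
are strict.
\end{theorem}

\begin{proof}
Put $E_{s,t}=Q_{s,t}(1+Q_{s,t})^{-1}$. These operators increase with the interval $(s,t)$. Let $x\in\pi(\A(I))$ be a contraction. Moving $s$ and $t$ outwards by at most $2\pi$, we can arrange that $e^{is},e^{it}\notin I$. Lemma \ref{lem:Q} therefore gives $x^*E_{s,t}x\le E_{s-2\pi,t+2\pi}$.

Write $E_r=E_{-2\pi r,2\pi(r+1)}$. Let $\mathcal W_r\subset C^*_\locn(\A)$ be $r$ times the convex hull of the products of $r$ local contractions. These sets are balanced and convex, and they increase to $\pi_\locn(\Alg(\A))$. By the above inequality,
\begin{equation}\label{eq:cone}
\|E_0^{1/2}\pi(w)\eta\|\le r\|E_r^{1/2}\eta\|\qquad\text{for all }w\in\mathcal W_r\text{ and all vectors }\eta .
\end{equation}

Let $\Pi$ be the support projection of $E_0$. By Lemma \ref{lem:Q} (3) and (4), it commutes with $\mathsf q$, and $\Pi\Omega_0\ne0$. So, for a suitable sign, the unit vector $\xi$ proportional to $1[\pm\mathsf q>0]\Omega_0$ has $\delta=\|\Pi\xi\|>0$. Put
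\[
\xi_n=e^{in\mathsf q}\xi,\qquad v_n=\exp\big(\mp2in(2L_0-\kappa^2)^{1/2}\big)\in\pi(C^*(\A))'' .
\]
On $L^2(\R)\otimes\Omega$ we have $2L_0-\kappa^2=\mathsf q^2$, so $v_n\xi_n=e^{-in\mathsf q}\xi$. By Lemma \ref{lem:Q} (3),
\[
\|E_0^{1/2}v_n\xi_n\|\to\delta,\qquad\|E_r^{1/2}\xi_n\|\to0\quad\text{for every }r .
\]
By the Kaplansky density theorem there are contractions $a_n\in C^*_\locn(\A)$ with $\|(\pi(a_n)-v_n)\xi_n\|\to0$. Then \eqref{eq:cone} shows that
\begin{equation}\label{eq:far}
\liminf_n\dist(a_n,\mathcal W_r)\ge\delta\qquad\text{for every }r .
\end{equation}

If the first inclusion were an equality, Baire's theorem would give an $r$ such that the closure of $\mathcal W_r$ contains the unit ball. This contradicts \eqref{eq:far}.

For the second inclusion, take isometries $s_n$ in a local algebra with $\sum_ns_ns_n^*=1$. By Theorem \ref{th:ideal} (3), the series $m=\sum_ns_na_ns_n^*$ converges strictly in $M(\KK)$. We have $a_n=s_n^*ms_n$ and $s_n^*\mathcal W_rs_n\subset\mathcal W_{r+2}$. So \eqref{eq:far} gives $\dist(m,\mathcal W_r)\ge\delta$ for all $r$, and $m\notin C^*_\locn(\A)$.
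\end{proof}

\section{K-theory and the action of sectors}\label{sec:K}

Let $(\rho_I)_{I\in\I}$ be a DHR endomorphism of $\A$ localized in $I_*$. It extends to an endomorphism $\rho$ of $C^*(\A)$ with $\rho\circ\iota_I=\iota_I\circ\rho_I$ for all $I\supset I_*$, see \cite[Sect.~5]{FRS92} and \cite[Sect.~8]{GL92}. In this section $I,J\supset I_*$ are two intervals which cover $S^1$.

\begin{theorem}\label{th:K}
For every conformal net, $K_0(C^*(\A))=K_1(C^*(\A))=0$. The same holds for $\pi(C^*(\A))$, for every locally normal representation $\pi$.
\end{theorem}

\begin{proof}
We use the Eilenberg swindle. Take isometries $s_n\in\A(I_*)$, $n\ge1$, with $\sum_ns_ns_n^*=1$. The formula $x\mapsto\sum_ns_nxs_n^*$ defines a DHR endomorphism localized in $I_*$. Let $\rho$ be its extension to $C^*(\A)$, and put $t=\sum_ns_{n+1}s_n^*\in\A(I_*)$. Then $s_1$ and $t$ are isometries with $s_1s_1^*+tt^*=1$, and
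\[
\rho(a)=s_1as_1^*+t\rho(a)t^* .
\]
Indeed, both sides are homomorphisms, and they agree on the generating algebras $\A(I)$ and $\A(J)$. Hence $\rho_*=\id+\rho_*$ in K-theory, and both K-groups vanish.

If $\pi$ is locally normal, then $\pi(\rho(a))=\sum_n\pi(s_nas_n^*)$ strongly. So $\rho$ descends to $\pi(C^*(\A))$, and the same argument applies.
\end{proof}

As in the completely rational case, the sectors should therefore be made to act on the K-theory of the compact ideal. This is possible for every net.

\begin{proposition}\label{prop:action}
If $\rho$ has finite statistical dimension, then $\rho(\KK)\subset\KK$. The maps $(\rho|_{\KK})_*$ define an action of the semiring of classes of such endomorphisms on $K_0(\KK)$ and on $K_1(\KK)$.
\end{proposition}

\begin{proof}
Let $d$ be the statistical dimension. By the Pimsner--Popa inequality \cite{PP86}, there is a normal left inverse $\Phi$ of $\rho_I$ with $x^*x\le d^2\rho_I(\Phi(x^*x))$ for $x\in\A(I)$. So, in any representation $\sigma$, a vector which is normal on $I$ for $\sigma\circ\rho$ is normal on $I$ for $\sigma$. The same holds for $J$. By Corollary \ref{cor:z}, the projection $z$ of $\sigma\circ\rho$ is dominated by that of $\sigma$. Hence $\rho(\KK)\subset\KK$.

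Equivalences and direct sums of endomorphisms are implemented by unitaries and isometries of $\A(I_*)$. These are multipliers of $\KK$, and conjugation by an isometric multiplier acts trivially in K-theory. So $(\rho|_{\KK})_*$ depends only on the class of $\rho$ and is additive. It is multiplicative by functoriality.
\end{proof}

For completely rational nets this is the action of \cite[Thm.~4.4]{CCHW13}. Together with Remark \ref{rem:compact} (3), the proposition also shows that $\KK$ acts by compact operators in every representation $\pi_0\circ\rho$ of finite statistical dimension. Corollary \ref{cor:closed} thus contains \cite[Thm.~2.13]{CCHW13}.

We close with what we have not proved. We do not know whether $\pi_\locn$ is faithful for nets which are not strongly additive, nor whether the equality $C^*_\locn(\A)=M(\KK)$ characterizes strong additivity. We also do not know whether $\pi(C^*(\A))=B(\H_\pi)$ for every sector of every conformal net. Since $\KK$ is separable, this would force $\pi(\KK)=\K(\H_\pi)$ in every sector. It would thus imply that all conformal nets are of type I, a problem raised in \cite{LT18}.

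\begin{thebibliography}{CCHW13}
\small
\bibitem[AW81]{AW81} C.~A.~Akemann, M.~E.~Walter. Unbounded negative definite functions. \emph{Canad. J. Math.} 33 (1981), 862--871.
\bibitem[Arv77]{Arv77} W.~Arveson. Notes on extensions of C*-algebras. \emph{Duke Math. J.} 44 (1977), 329--355.
\bibitem[BSM90]{BSM90} D.~Buchholz, H.~Schulz-Mirbach. Haag duality in conformal quantum field theory. \emph{Rev. Math. Phys.} 2 (1990), 105--125.
\bibitem[Car03]{Car03} S.~Carpi. The Virasoro algebra and sectors with infinite statistical dimension. \emph{Ann. Henri Poincar\'e} 4 (2003), 601--611.
\bibitem[Car04]{Car04} S.~Carpi. On the representation theory of Virasoro nets. \emph{Commun. Math. Phys.} 244 (2004), 261--284.
\bibitem[CCH13]{CCH13} S.~Carpi, R.~Conti, R.~Hillier. Conformal nets and KK-theory. \emph{Ann. Funct. Anal.} 4 (2013), 11--17.
\bibitem[CCHW13]{CCHW13} S.~Carpi, R.~Conti, R.~Hillier, M.~Weiner. Representations of conformal nets, universal C*-algebras and K-theory. \emph{Commun. Math. Phys.} 320 (2013), 275--300. arXiv:1202.2543.
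\bibitem[CH17]{CH17} S.~Carpi, R.~Hillier. Loop groups and noncommutative geometry. \emph{Rev. Math. Phys.} 29 (2017), 1750029.
\bibitem[Ell74]{Ell74} G.~A.~Elliott. Derivations of matroid C*-algebras, II. \emph{Ann. of Math.} 100 (1974), 407--422.
\bibitem[FH05]{FH05} C.~J.~Fewster, S.~Hollands. Quantum energy inequalities in two-dimensional conformal field theory. \emph{Rev. Math. Phys.} 17 (2005), 577--612.
\bibitem[Fre90]{Fre90} K.~Fredenhagen. Generalizations of the theory of superselection sectors. In: \emph{The algebraic theory of superselection sectors}, World Scientific, 1990.
\bibitem[FRS92]{FRS92} K.~Fredenhagen, K.-H.~Rehren, B.~Schroer. Superselection sectors with braid group statistics and exchange algebras II. \emph{Rev. Math. Phys.}, Special Issue (1992), 113--157.
\bibitem[GL92]{GL92} D.~Guido, R.~Longo. Relativistic invariance and charge conjugation in quantum field theory. \emph{Commun. Math. Phys.} 148 (1992), 521--551.
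\bibitem[GL96]{GL96} D.~Guido, R.~Longo. The conformal spin and statistics theorem. \emph{Commun. Math. Phys.} 181 (1996), 11--35.
\bibitem[Kah85]{Kah85} J.-P.~Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985), 105--150.
\bibitem[KLM01]{KLM01} Y.~Kawahigashi, R.~Longo, M.~M\"uger. Multi-interval subfactors and modularity of representations in conformal field theory. \emph{Commun. Math. Phys.} 219 (2001), 631--669.
\bibitem[LT18]{LT18} R.~Longo, Y.~Tanimoto. Rotational KMS states and type I conformal nets. \emph{Commun. Math. Phys.} 357 (2018), 249--266.
\bibitem[MTW18]{MTW18} V.~Morinelli, Y.~Tanimoto, M.~Weiner. Conformal covariance and the split property. \emph{Commun. Math. Phys.} 357 (2018), 379--406.
\bibitem[PP86]{PP86} M.~Pimsner, S.~Popa. Entropy and index for subfactors. \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 57--106.
\bibitem[Pis99]{Pis99} G.~Pisier. The similarity degree of an operator algebra. \emph{St. Petersburg Math. J.} 10 (1999), 103--146.
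\bibitem[Tes04]{Tes04} J.~Teschner. A lecture on the Liouville vertex operators. \emph{Int. J. Mod. Phys. A} 19S2 (2004), 436--458.
\bibitem[Was91]{Was91} S.~Wassermann. C*-algebras associated with groups with Kazhdan's property T. \emph{Ann. of Math.} 134 (1991), 423--431.
\bibitem[Wei08]{Wei08} M.~Weiner. Restricting positive energy representations of $\mathrm{Diff}^+(S^1)$ to the stabilizer of $n$ points. \emph{Commun. Math. Phys.} 277 (2008), 555--571. arXiv:math/0702704.
\bibitem[Wei17]{Wei17} M.~Weiner. Local equivalence of representations of $\mathrm{Diff}^+(S^1)$ corresponding to different highest weights. \emph{Commun. Math. Phys.} 352 (2017), 759--772.
\bibitem[Xu05]{Xu05} F.~Xu. Strong additivity and conformal nets. \emph{Pacific J. Math.} 221 (2005), 167--199.
\end{thebibliography}

\end{document}
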